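\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[A Durfee rectangle identity for root systems]{A Durfee rectangle identity for root systems and fermionic formulas for Levi cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher-level Durfee rectangle identity of Schilling and Warnaar is extended to all root systems, with source terms. This gives subtraction-free fermionic formulas for the coset of any untwisted affine vacuum module by any Levi subalgebra. The ``regime II'' series, whose meaning Hatayama et al.\ asked for in 2001, are identified as branching functions of Levi cosets. Another limit yields the characters of the Feigin--Stoyanovsky type subspaces of vacuum modules for every simple Lie algebra and every positive integer level.
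\end{abstract}

\maketitle

\section{Introduction}
Sorting partitions by their Durfee rectangle of excess $d$ gives the classical identity
\begin{equation*}
\sum_{i\ge 0}\frac{q^{i(i+d)}}{(q)_i(q)_{i+d}}=\frac{1}{(q)_\infty},
\end{equation*}
where $(z)_n=\prod_{k=0}^{n-1}(1-zq^k)$. We write $\qbin{p+m}{m}=(q)_{p+m}/(q)_p(q)_m$ if $p,m\in\Zp$, and set it to zero otherwise.

Schilling and Warnaar~\cite{SW} inserted an $(m,n)$-system into the $q$-Saalsch\"utz sum. One limit of their result is the level-$\ell$ Durfee rectangle identity
\begin{equation}\label{SW}
\sum_{i\ge 0}\frac{q^{i(i+d)/\ell}}{(q)_i(q)_{i+d}}\sum_{n}q^{nC^{-1}n}\qbin{m+n}{n}
=\frac{1}{(q)_\infty}\sum_{\eta}\frac{q^{\eta C^{-1}\eta}}{(q)_\eta}.
\end{equation}
Here $C$ is the Cartan matrix of A$_{\ell-1}$, $Cm+2n=(2i+d)e_1$, and we have suppressed congruence conditions on $n,\eta\in\Zp^{\ell-1}$. The identity trades the free factors $1/(q)_\eta$ for $q$-binomials, and so links the Lepowsky--Primc~\cite{LP} and spinon formulas for A$_1^{(1)}$ string functions.

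Theorem~\ref{durfee} below extends \eqref{SW} to all root systems and adds source terms. The sources allow the trade to be made at a chosen set of nodes of a Dynkin diagram while the other nodes stay free. The theorem and its finite form have the following applications.

\begin{enumerate}
\item
Kuniba, Nakanishi and Suzuki~\cite{KNS} conjectured a fermionic formula for the coset of a vacuum module by the Cartan subalgebra. This is now a theorem~\cite{LP,G2,HKKOTY,BKP}. In Theorem~\ref{levi} we replace the Cartan subalgebra by an arbitrary Levi subalgebra, for all types and levels.

\item
The one-dimensional sums of solvable lattice models, and their fermionic forms, have two infinite-length limits related by $q\to1/q$. Hatayama, Kuniba, Okado, Takagi and Tsuboi \cite[Section 1.4]{HKOTT} asked for the representation-theoretic meaning of the second one, known as regime II. They noted that in type A level-rank duality supplies an answer. For other types we know only of the central charges obtained by the thermodynamic Bethe ansatz~\cite{Kuniba}, which point to cosets. Theorem~\ref{regime} shows that the limits are branching functions for the Levi subalgebra that fixes the highest weight. Infinite level is treated in Section~\ref{sec inf}.

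\item
Feigin--Stoyanovsky type subspaces~\cite{Primc} are generated from a highest weight vector by the currents of a nilradical. For the Borel subalgebra their fermionic characters are known~\cite{FS,G1,BK}. For abelian nilradicals such formulas have been found one case at a time: A$_2$ at all levels~\cite{FJMMT,J12}, A$_n$ and D$_4$ at level one~\cite{T}, and recently B$_2$ at level one~\cite{J26}. Theorem~\ref{FS} gives a single formula for every parabolic subalgebra and every level.
\end{enumerate}

The results have the following scope. We consider only untwisted affine algebras. Theorems~\ref{levi} and~\ref{FS} concern vacuum modules. Theorem~\ref{regime} covers the one-dimensional sums for products of fundamental modules at every highest weight. Higher Kirillov--Reshetikhin modules enter through the level-restricted fermionic form of \cite{HKOTY,HKOTT}. Its equality with the one-dimensional sum is conjectured there and known in type A~\cite{SS2}, and we do not use it.

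\section{A generalized Durfee rectangle identity}

Let $\g$ be a simple Lie algebra with simple roots $\alpha_a$ $(a\in I)$, weight lattice $P$ and coroot lattice $Q^\vee$. Long roots have $\|\alpha\|^2=2$. Put $t_a=2/\|\alpha_a\|^2$, $\alpha_a^\vee=t_a\alpha_a$, and $\zeta_a=(\zeta,\alpha_a^\vee)$ for $\zeta\in P$.

A subset $S\subseteq I$, with complement $J$, defines a Levi subalgebra $\mathfrak l$ with roots $\Phi_S$, positive roots $\Phi_S^+$ and Weyl group $W_S$. Let $Q_S^+=\sum_{a\in S}\Zp\alpha_a$. A weight $\lambda$ is $S$-dominant if $\lambda_a\ge0$ for $a\in S$. Then $\chi^S_\lambda$ denotes the irreducible character of $\mathfrak l$ with highest weight $\lambda$. For other $\lambda$ we set $\chi^S_\lambda=0$.

Define the integer matrix
\begin{equation*}
A_{ai,bj}=(\alpha_a,\alpha_b)\min(t_bi,t_aj)\qquad(a,b\in I,\ i,j\ge1).
\end{equation*}
For a finitely supported integer array $m=(m_{a,i})$ let $|m|=\sum i\,m_{a,i}\alpha_a$ and $N_m(u)=\sum_a\sum_{i>t_au}m_{a,i}\alpha_a^\vee$ for $u>0$. Then
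\begin{equation}\label{int}
mAm=\int_0^\infty\|N_m\|^2du,\qquad
(Am)_{a,i}=\int_0^{i/t_a}(N_m,\alpha_a^\vee)\,du,\qquad
|m|=\int_0^\infty N_m\,du.
\end{equation}
We call $a$ the colour of $m_{a,i}$. Let $\C_S$ be the set of nonnegative arrays with colours in $S$. For an integer $\ell\ge1$ let $\C_S^\ell$ be the set of arrays with colours in $S$ such that
\begin{equation*}
m_{a,i}\in\Zp\quad(i<t_a\ell),\qquad m_{a,t_a\ell}\in\Z,\qquad m_{a,i}=0\quad(i>t_a\ell).
\end{equation*}
We abbreviate $(q)_m=\prod_{a,i}(q)_{m_{a,i}}$ and $\qbin{p+m}{m}_S=\prod_{a\in S}\prod_{i\ge1}\qbin{p_{a,i}+m_{a,i}}{m_{a,i}}$. A prime on either symbol restricts the product to $i<t_a\ell$.

A \emph{source} is an integer array $\gamma=(\gamma_{a,i})$, with $\gamma_{a,0}=0$, which is eventually constant in $i$. Its weight $\gamma_\infty\in P$ is given by $(\gamma_\infty)_a=\lim_i\gamma_{a,i}$. For example, $-Am$ is a source of weight $-|m|$. If $m$ is nonnegative, then $-(Am)_{a,i}$ is concave in $i$ for each colour $a$ absent from $m$. Given $\gamma$ we set
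\begin{equation*}
c(m)=\tfrac12mAm-\gamma\cdot m,\qquad p=\gamma-Am.
\end{equation*}
Finally, for $S$-dominant $\zeta$ and $\lambda$ define
\begin{equation*}
K^S_{\zeta\lambda}=\sum_{\substack{m\in\C_S\\|m|=\zeta-\lambda}}q^{\frac12mAm}\qbin{\zeta-Am+m}{m}_S,\qquad
\W^S_\zeta=\frac{\sum_\lambda K^S_{\zeta\lambda}\,\chi^S_\lambda}{\prod_{a\in S}(q)_{\zeta_a}},
\end{equation*}
where inside the $q$-binomial $\zeta$ stands for the array $\zeta_{a,i}=\zeta_a$. We put $\W^S_\zeta=0$ if $\zeta$ is not $S$-dominant.

\begin{theorem}\label{durfee}
Let $\gamma$ be a source such that, for each $a\in S$, the sequence $\gamma_{a,i}$ is concave for $0\le i\le t_a\ell$ and constant for $i\ge t_a\ell$. Then
\begin{equation}\label{main}
\sum_{m\in\C_S^\ell}q^{c(m)}\qbin{p+m}{m}'_S\,\W^S_{\gamma_\infty-|m|}
=\frac{1}{(q)_\infty^{|S|}}\sum_{m\in\C_S^\ell}\frac{q^{c(m)}e^{\gamma_\infty-|m|}}{(q)'_m}.
\end{equation}
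\end{theorem}

The term $\gamma\cdot m$ is the integral of $N_m$ against a fixed step function of compact support. By \eqref{int} and the Cauchy--Schwarz inequality, a bound on $c(m)$ therefore implies a bound on $mAm$ that does not depend on $\ell$. So each power of $q$ receives finitely many terms, both sides lie in $\Z[P]((q))$, and the limits below may be taken termwise.

For $\g=\mathfrak{sl}_2$ with fundamental weight $\omega$ and $S=I$, the coefficient of $e^{d\omega}$ in $\W^S_{(2i+d)\omega}$ is $1/(q)_i(q)_{i+d}$. Thus $\gamma=0$ returns the vacuum case of \eqref{SW}. For simply laced $\g$ and $\ell=1$ one obtains the expansion of a theta function used by Cherednik and Feigin~\cite{CF}.

\begin{proof}[Proof of Theorem~\ref{durfee}]
We first treat one colour, then prove a finite identity, and then take a limit. The first lemma is a form of a known identity for supernomial coefficients; Warnaar~\cite{W} used such an identity to remove an Euler product from A$_2$ sums. We include a proof.

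\begin{lemma}\label{one}
For a partition $l$ of $d$ let
\begin{equation*}
r_l(z)=\sum_{n_1\ge n_2\ge\cdots}\ \prod_{i\ge1}\frac{z^{n_i}q^{n_i^2-l_in_i}}{(q)_{n_i-n_{i+1}}},
\end{equation*}
summed over all partitions $(n_1,n_2,\dots)$. Then $f_l(z)=(qz)_\infty r_l(z)$ is a polynomial in $z$, and $z^df_l(1/z)=f_l(z)$.
\end{lemma}

\begin{proof}
Let $u_n(z)=1/(q)_n(qz)_n$. A limit of the $q$-Saalsch\"utz sum reads
\begin{equation*}
\sum_{j=0}^n\frac{z^jq^{j^2}}{(q)_{n-j}}\,u_j(z)=u_n(z).
\end{equation*}
If $l$ has $k\geq 1$ parts, iterating this shows that the sum over $n_{k+1},n_{k+2},\dots$ contributes $u_{n_k}(z)$. Letting $n\to\infty$ gives $f_\emptyset=1$.

Let $l^-$ arise from $l$ by lowering its last part by one, and $l^\circ$ by lowering all $k$ parts by one. We use the relations
\begin{equation*}
(1-zq^n)u_n(z)=(1-z)u_n(z/q),\qquad (1-q^{n+1})u_{n+1}(z)=\frac{u_n(qz)}{1-qz},
\end{equation*}
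the second together with the shift $n_i\to n_i+1$ for $i\le k$. They give
\begin{equation*}
f_l(z)=zf_{l^-}(z)+f_{l^\circ}(z/q),\qquad
f_l(z)=f_{l^-}(z)+z^kq^{k-d}f_{l^\circ}(qz).
\end{equation*}
By induction on $d$ both right-hand sides are polynomials, and $f(z)\mapsto z^df(1/z)$ interchanges them.
\end{proof}

Now put
\begin{equation*}
E_S=\prod_{\alpha\in\Phi_S^+}(qe^{-\alpha})_\infty,\qquad
R_S(\gamma)=\sum_{m\in\C_S}\frac{q^{c(m)}e^{\gamma_\infty-|m|}}{(q)_m}.
\end{equation*}

\begin{lemma}\label{finite}
If $\gamma_{a,i}$ is concave in $i\ge0$ for each $a\in S$, then
\begin{equation}\label{fin}
E_SR_S(\gamma)=\sum_{m\in\C_S}q^{c(m)}\qbin{p+m}{m}_S\chi^S_{\gamma_\infty-|m|}.
\end{equation}
Moreover $E_SR_S(0)=1$.
\end{lemma}

\begin{proof}
We regard $E_S$ and $e^{-\gamma_\infty}R_S(\gamma)$ as power series in the $e^{-\alpha_a}$ over $\mathbb Q(q)$. Fix $a\in S$. Call a series $a$-symmetric if its part on each coset of $\Z\alpha_a$ is finite and invariant under the reflection $s_a$. Products of such series are again $a$-symmetric.

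Fix the part $m'$ of $m$ with colours other than $a$, and let $\gamma'=\gamma-Am'$. By concavity, the numbers $l_i=\gamma'_{a,i}-\gamma'_{a,i-1}$ form a partition of $(\gamma'_\infty)_a$. With $n_i=\sum_{j\ge i}m_{a,j}$, the sum over colour $a$ is a scalar multiple of $e^{\gamma'_\infty}r_l(e^{-\alpha_a})$. Each coset of $\Z\alpha_a$ receives finitely many $m'$, so $(qe^{-\alpha_a})_\infty R_S(\gamma)$ is $a$-symmetric by Lemma~\ref{one}. The other factors of $E_S$ are permuted by $s_a$, and their product is $a$-symmetric too.

Thus $E_SR_S(\gamma)$ is $W_S$-invariant. It is supported on $\gamma_\infty-Q_S^+$, so it is a finite combination of the $\chi^S_\lambda$. For $\gamma=0$ it equals $1$.

Let a bar denote $q\to1/q$. Euler's two expansions give $\overline{1/(qz)_\infty}=(z)_\infty$. Hence $\overline{R_S(0)}=\Delta E_S$, where $\Delta=\prod_{\alpha\in\Phi_S^+}(1-e^{-\alpha})$.

We next use a factorization due to Mozgovoy~\cite{M}. For integers $p$ and $m\ge0$ the $q$-binomial theorem gives
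\begin{equation*}
\frac{(q^{p+1})_m}{(q)_m}=\sum_{u+v=m}\frac{q^{vp}}{(q)_u\,\overline{(q)_v}}.
\end{equation*}
For arrays $m=u+v$ one has $c(m)+v\cdot p=c(u)-\frac12vAv$. Therefore
\begin{equation}\label{Nform}
\sum_{m\in\C_S}q^{c(m)}e^{\gamma_\infty-|m|}\prod_{a\in S}\prod_{i\ge1}\frac{(q^{p_{a,i}+1})_{m_{a,i}}}{(q)_{m_{a,i}}}
=R_S(\gamma)\overline{R_S(0)}=\Delta E_SR_S(\gamma).
\end{equation}
By Weyl's character formula, the coefficient of $\chi^S_\lambda$ in $E_SR_S(\gamma)$ is the coefficient of $e^\lambda$ in \eqref{Nform}.

The graded $M=N$ theorem of Di Francesco and Kedem~\cite{DFK14} and Lin~\cite{Lin} states that, for a concave source and dominant $\lambda$, this coefficient is unchanged when the sum is restricted to those $m$ with all $p_{a,i}\ge0$. Applying it to each connected component of $S$ gives \eqref{fin}.
\end{proof}

To deduce the theorem we let a source at level $\ell$ become infinite, as in the derivation of the spinon formula in~\cite{HKOTY}. For $\tau\in Q^\vee$ let $\hat\tau$ be the array supported on $i=t_a\ell$ with $N_{\hat\tau}=\tau$ on $(0,\ell)$. Then
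\begin{equation}\label{tau}
|\hat\tau|=\ell\tau,\qquad (A\hat\tau)_{a,i}=\min(i,t_a\ell)(\tau,\alpha_a).
\end{equation}
Take $\tau=k\sum_{\alpha\in\Phi_S^+}\alpha^\vee$, so that $(\tau,\alpha_a)=2k$ for $a\in S$. For large $k$, Lemma~\ref{finite} applies to $\gamma+A\hat\tau$. Replacing $m$ by $m+\hat\tau$ and cancelling a constant power of $q$ gives
\begin{equation*}
E_S\sum_{m+\hat\tau\in\C_S}\frac{q^{c(m)}e^{\gamma_\infty-|m|}}{(q)_{m+\hat\tau}}
=\sum_{m+\hat\tau\in\C_S}q^{c(m)}\qbin{p+m+\hat\tau}{m+\hat\tau}_S\chi^S_{\gamma_\infty-|m|},
\end{equation*}
where $c$ and $p$ refer to $\gamma$. As $k\to\infty$ the entries $m_{a,t_a\ell}$ become unrestricted integers. Their factors tend to $1/(q)_\infty$ on the left. On the right they tend to $1/(q)_{p_{a,t_a\ell}}$, read as zero for a negative index.

Now cut $m$ at level $\ell$. Define $h\in\C_S^\ell$ by $N_h=N_m$ on $(0,\ell)$, and $m'\in\C_S$ by $m'_{a,i}=m_{a,t_a\ell+i}$. The map $m\mapsto(h,m')$ is a bijection. With $\zeta=\gamma_\infty-|h|$, equation \eqref{int} yields
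\begin{gather*}
c(m)=c(h)+\tfrac12m'Am',\qquad |m|=|h|+|m'|,\\
p_{a,i}=(\gamma-Ah)_{a,i}\quad(i\le t_a\ell),\qquad
p_{a,t_a\ell+i}=\zeta_a-(Am')_{a,i}\quad(i\ge0).
\end{gather*}
On the left the sum over $m'$ is $R_S(0)$, which cancels $E_S$. On the right it combines with $\prod_{a\in S}1/(q)_{\zeta_a}$ to give $\W^S_\zeta$. What remains is \eqref{main}.
\end{proof}

We also need to extract coefficients with respect to the $\W^S_\zeta$. The rule is the character form of BGG reciprocity for current algebras~\cite{CI}, and we derive it from Theorem~\ref{durfee}. Let $D_S=(q)_\infty^{|S|}\prod_{\alpha\in\Phi_S}(qe^\alpha)_\infty$.

\begin{corollary}\label{coef}
Every $W_S$-invariant $f\in\Z[P]((q))$ has a unique $q$-adically convergent expansion $f=\sum_\zeta f_\zeta\W^S_\zeta$ over $S$-dominant $\zeta$. Its coefficients are
\begin{equation*}
f_\zeta=\sum_\lambda K^S_{\zeta\lambda}\,[\chi^S_\lambda](D_Sf).
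\end{equation*}
\end{corollary}

\begin{proof}
Uniqueness follows from $\W^S_\zeta=\chi^S_\zeta+O(q)$. It therefore suffices to show
\begin{equation}\label{cauchy}
\sum_\zeta K^S_{\zeta\lambda}\W^S_\zeta=\chi^S_\lambda/D_S.
\end{equation}
Take $\gamma$ as in Lemma~\ref{finite}, write \eqref{fin} as $\sum_\lambda M_\lambda\chi^S_\lambda$, and let $\ell\to\infty$ in \eqref{main}.

Modulo a fixed power of $q$, only arrays with $mAm\le B$ contribute, where $B$ does not depend on $\ell$. For these, $N_m$ is nonzero on a set of measure at most $B$. Its coordinates are monotone on $(0,\ell)$, so it vanishes on $(B,\ell-B)$. Hence for large $\ell$ the array $m$ splits into two independent arrays $m',m''\in\C_S$, with $N_m(u)=N_{m'}(u)-N_{m''}(\ell-u)$ almost everywhere on $(0,\ell)$.

Put $\lambda=\gamma_\infty-|m'|$ and $\zeta=\lambda+|m''|$. Then $c(m)=c(m')+\frac12m''Am''$. In the first half of the range $p=\gamma-Am'$, and in the second half $p_{a,t_a\ell-i}=\zeta_a-(Am'')_{a,i}$.

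The left side of \eqref{main} therefore tends to $\sum_\lambda M_\lambda\sum_\zeta K^S_{\zeta\lambda}\W^S_\zeta$. On the right, $m'$ contributes $R_S(\gamma)$, and $m''$ contributes $1/E_S$ with $e^{-\alpha}$ replaced by $e^\alpha$. So the right side tends to $\sum_\lambda M_\lambda\chi^S_\lambda/D_S$. Any $S$-dominant weight occurs as $\gamma_\infty$, and $M_{\gamma_\infty}=1$. Thus \eqref{cauchy} follows by induction on the dominance order.
\end{proof}

\section{Levi cosets and regime II}

Let $P^S_\ell$ be the set of $S$-dominant $\mu$ with $(\mu,\alpha)\le\ell$ for all $\alpha\in\Phi_S$. It labels the integrable highest weight modules $L^S(\mu)$ of $\hat{\mathfrak l}\subseteq\hat\g$ on which the central element of $\hat\g$ acts by $\ell$. Characters are graded so that the highest weight vector has degree zero. We write $L(\lambda)=L^I(\lambda)$ and define branching functions by
\begin{equation*}
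\ch L(\lambda)=\sum_{\mu\in P^S_\ell}b^\lambda_\mu(q)\,\ch L^S(\mu).
\end{equation*}
The centre of $\mathfrak l$ has dimension $|J|$. The Weyl--Kac formula~\cite{Kac} for $\hat{\mathfrak l}$ thus gives
\begin{equation}\label{b}
b^\lambda_\mu=[\chi^S_\mu]\bigl((q)_\infty^{|J|}D_S\ch L(\lambda)\bigr)\qquad(\mu\in P^S_\ell).
\end{equation}

We use the Kuniba--Nakanishi--Suzuki formula, proved for all untwisted types by Butorac, Ko\v{z}i\'c and Primc~\cite{BKP}:
\begin{equation}\label{KNS}
\ch L(0)=\frac1{(q)_\infty^{|I|}}\sum_{m\in\C^\ell_I}\frac{q^{\frac12mAm}e^{-|m|}}{(q)'_m}.
\end{equation}
Its usual form arises by eliminating the $m_{a,t_a\ell}$ in favour of $\mu=|m|$, using
\begin{equation*}
mAm=\frac{\|\mu\|^2}{\ell}+\sum_{a,b,i,j}(\alpha_a,\alpha_b)\Bigl(\min(t_bi,t_aj)-\frac{ij}{\ell}\Bigr)m_{a,i}m_{b,j}.
\end{equation*}
Below, $m^J$ is the part of $m$ with colours in $J$.

\begin{theorem}\label{levi}
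For every $S\subseteq I$, $\ell\ge1$ and $\zeta\in P^S_\ell$,
\begin{equation}\label{coset}
\sum_\mu K^S_{\zeta\mu}\,b^0_\mu
=\sum_{\substack{m\in\C_I^\ell\\|m|=-\zeta}}\frac{q^{\frac12mAm}}{(q)'_{m^J}}\qbin{m-Am}{m}'_S.
\end{equation}
If $\zeta_a=0$ for all $a\in S$, the left side is the single branching function $b^0_\zeta$.
\end{theorem}

The case $\zeta=0$ is the character of the coset algebra. Since $K^S$ is unitriangular, \eqref{coset} also determines all the other $b^0_\mu$.

\begin{proof}
In \eqref{KNS} write $m=m^J+m^S$, fix $m^J$, and put $\gamma=-Am^J$. Then
\begin{equation*}
\tfrac12mAm=\tfrac12m^JAm^J+c(m^S),\qquad \gamma-Am^S=-Am.
\end{equation*}
Let $a\in S$ and $0\le i\le t_a\ell$. The entries of $m^J$ below level $\ell$ contribute concave functions of $i$ to $\gamma_{a,i}$. Those at level $\ell$, which may be negative, contribute linear ones. Beyond $t_a\ell$ the source is constant. So Theorem~\ref{durfee} applies to the sum over $m^S$, and
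\begin{equation*}
(q)_\infty^{|J|}\ch L(0)=\sum_{m\in\C^\ell_I}\frac{q^{\frac12mAm}}{(q)'_{m^J}}\qbin{m-Am}{m}'_S\W^S_{-|m|}.
\end{equation*}
Take the coefficient of $\W^S_\zeta$ by Corollary~\ref{coef}. Every $S$-dominant $\mu\in\zeta-Q_S^+$ lies in the convex hull of $W_S\zeta$, and hence in $P^S_\ell$. So \eqref{b} gives \eqref{coset}. If $\zeta$ is fixed by $W_S$, only $\mu=\zeta$ occurs.
\end{proof}

For example, let $\g$ be simply laced with Cartan matrix $C$ and incidence matrix $\mathcal I=2-C$, and let $\ell=2$. Then
\begin{equation*}
b^0_0=\sum_{n\in(2\Zp)^I}q^{\frac14nCn}\prod_{a\in J}\frac1{(q)_{n_a}}\prod_{a\in S}\qbin{\frac12(\mathcal In)_a}{n_a}.
\end{equation*}
For A$_2$ and $S=\{2\}$ this is the familiar form of the tricritical Ising character $1+q^2+q^3+2q^4+2q^5+4q^6+\cdots$.

We now turn to regime II. A tensor product with $\nu_{a,j}$ copies of the Kirillov--Reshetikhin module of highest weight $j\omega_a$ has the concave source $\gamma_{a,i}=\sum_j\min(i,j)\nu_{a,j}$. After $q\to1/q$, its level-restricted fermionic form~\cite{HKOTY,HKOTT} is
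\begin{equation}\label{Ml}
M_\ell(\gamma)=\sum_{\substack{m\in\C_I\cap\C_I^\ell\\|m|=\gamma_\infty}}q^{\frac12mAm}\qbin{p+m}{m}'_I.
\end{equation}

For dominant $\zeta$ and $\lambda\in P^I_\ell$ we also define
\begin{equation}\label{X}
X_\ell(\zeta,\lambda)=\sum_{w\in W_I}\sum_{\beta\in Q^\vee}\det(w)\,
q^{\frac\kappa2\|\beta\|^2+(\beta,\lambda+\rho)}K^I_{\zeta,\,w(\lambda+\rho+\kappa\beta)-\rho}.
\end{equation}
Here $\kappa=\ell+h^\vee$, with $h^\vee$ the dual Coxeter number, $\rho$ is the Weyl vector, and terms with a nondominant index are omitted. For classical $\g$, \eqref{X} is the level-restricted one-dimensional sum of the crystal $\bigotimes_a(B^{a,1})^{\otimes\zeta_a}$, again after $q\to1/q$ and up to normalization~\cite{SS1,OSS}. We take \eqref{X} as the definition for all $\g$.

\begin{theorem}\label{regime}
Let $\xi\ne0$ be dominant and $S=\{a:\xi_a=0\}$. Fix $n_0\in\Z$, put $\mu=n_0\xi$, and let $n\to\infty$ subject to $n\xi\in\mu+\ell Q^\vee$.
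\begin{enumerate}
\item[(a)] Let $\gamma$ be the source of a tensor product of highest weight $\xi$ in which $\nu_{a,j}=0$ for $j\ge t_a\ell$. Then
\begin{equation*}
\lim q^{-\|n\xi\|^2/2\ell}M_\ell(n\gamma)=q^{-\|\mu\|^2/2\ell}\,b^0_\mu.
\end{equation*}
\item[(b)] For every $\lambda\in P^I_\ell$,
\begin{equation*}
\lim q^{-\|n\xi\|^2/2\ell}X_\ell(n\xi,\lambda)=q^{-\|\mu\|^2/2\ell}\,b^\lambda_\mu.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Write $n\xi=\mu+\ell\tau$ with $\tau\in Q^\vee$.

(a) Replace $m$ by $m+\hat\tau$ in \eqref{Ml}. The constraint becomes $|m|=\mu$, and the exponent becomes $\frac12mAm+(\|n\xi\|^2-\|\mu\|^2)/2\ell$. All coroot coordinates of $\tau$ tend to infinity, so each $m\in\C_I^\ell$ with $|m|=\mu$ eventually occurs. By \eqref{tau}, for $0<i<t_a\ell$,
\begin{equation*}
p_{a,i}=n\gamma_{a,i}-(n-n_0)\frac{i\,\xi_a}{t_a\ell}-(Am)_{a,i}.
\end{equation*}
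For $a\in S$ this equals $-(Am)_{a,i}$. For $a\in J$ it tends to infinity, because concavity gives $\gamma_{a,i}\ge i\xi_a/(t_a\ell-1)$. By Theorem~\ref{levi} the limit is $q^{-\|\mu\|^2/2\ell}b^0_{-\mu}$. Finally $b^0_{-\mu}=b^0_\mu$ by \eqref{b}, since $\chi^S_{\pm\mu}=e^{\pm\mu}$ and $D_S\ch L(0)$ is invariant under negating all weights.

(b) For $T=S$ and $T=I$ expand
\begin{equation*}
\ch L(\lambda)=(q)_\infty^{|T|-|I|}\sum_\zeta q^{\|\zeta\|^2/2\ell}\,x^T_\zeta\,\W^T_\zeta.
\end{equation*}
Corollary~\ref{coef} and the Weyl--Kac formula give $x^I_\zeta=q^{-\|\zeta\|^2/2\ell}X_\ell(\zeta,\lambda)$ and $x^S_\mu=q^{-\|\mu\|^2/2\ell}b^\lambda_\mu$. We must show that $x^I_{\mu+\ell\tau}\to x^S_\mu$.

The string functions $\sigma_\eta=q^{-\|\eta\|^2/2\ell}[e^\eta]\ch L(\lambda)$ depend only on $\eta$ modulo $\ell Q^\vee$. In particular their orders in $q$ are bounded below. Comparing coefficients at $T$-dominant $\eta$ gives $\sigma=U^Tx^T$. The nonzero entries of $U^T$ have the form
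\begin{equation*}
U^T_{\eta,\eta+\beta}=(q)_\infty^{|T|-|I|}\,q^{(\|\beta\|^2+2(\eta,\beta))/2\ell}\,[e^\eta]\W^T_{\eta+\beta},\qquad\beta\in Q_T^+.
\end{equation*}
Diagonal entries are $1+O(q)$, and the others have order at least $\|\beta\|^2/2\ell$. Hence
\begin{equation}\label{neu}
x^T=\sum_{j\ge0}(1-U^T)^j\sigma.
\end{equation}
Indeed, the series converges to a solution whose orders are bounded below. This solution gives a convergent expansion of $\ch L(\lambda)$, and such an expansion is unique.

Modulo any power of $q$, formula \eqref{neu} involves only a finite set of sequences $\beta_1,\dots,\beta_j$, and this set does not depend on the starting weight. Since $\sigma$ is periodic, it is enough to prove
\begin{equation*}
U^I_{\eta+\ell\tau,\,\eta+\ell\tau+\beta}\longrightarrow U^S_{\eta,\eta+\beta}
\end{equation*}
for fixed $\eta$ and $\beta\in Q_I^+$. Note that for large $n$ the weight $\eta+\ell\tau$ is dominant exactly when $\eta$ is $S$-dominant.

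If $\beta\notin Q_S^+$, then $(\tau,\beta)\to\infty$ and the entry tends to zero. If $\beta\in Q_S^+$, then $(\tau,\beta)=0$. In this case only arrays in $\C_S$ contribute to the relevant coefficient of $\W^I$, and the weight multiplicities involved are those of $\mathfrak l$. The remaining denominators, indexed by $J$, tend to $(q)_\infty^{|J|}$. This gives the required limit.
\end{proof}

\section{Further limits}

\subsection{Infinite level}\label{sec inf}
Multiply $R_I(0)=1/E_I$ by $E_S$, fix $m^J$, and apply Lemma~\ref{finite} with $\gamma=-Am^J$. This gives
\begin{equation}\label{inf}
\prod_{\alpha\in\Phi_I^+\setminus\Phi_S^+}\frac1{(qe^{-\alpha})_\infty}
=\sum_{m\in\C_I}\frac{q^{\frac12mAm}}{(q)_{m^J}}\qbin{m-Am}{m}_S\chi^S_{-|m|}.
\end{equation}
Let $\mathfrak u$ be the sum of the root spaces $\g_{-\alpha}$ with $\alpha\in\Phi_I^+\setminus\Phi_S^+$, and let $y$ be the loop variable. The left side of \eqref{inf} is the character of the symmetric algebra on $y^{-1}\mathfrak u[y^{-1}]$.

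Now take any tensor product with source $\gamma$ and highest weight $\xi$, and let $S=\{a:\xi_a=0\}$. After $q\to1/q$, the classically restricted fermionic form of its $n$th power at the weight $n\xi-\beta$ is
\begin{equation*}
\sum_{m\in\C_I,\ |m|=\beta}q^{\frac12mAm}\qbin{n\gamma-Am+m}{m}_I.
\end{equation*}
As $n\to\infty$ this tends to the coefficient of $\chi^S_{-\beta}$ in \eqref{inf}. At infinite level, regime II therefore yields the graded $\mathfrak l$-multiplicities of this symmetric algebra.

\subsection{Feigin--Stoyanovsky type subspaces}
Let $v$ be the highest weight vector of the level-$\ell$ vacuum module $L(0)$, and put $F_\ell=U(\mathfrak u[y,y^{-1}])v$. Its character is obtained by truncating \eqref{inf} in the colours of $J$ alone.

\begin{theorem}\label{FS}
For every $S\subseteq I$ and $\ell\ge1$,
\begin{equation*}
\ch F_\ell=\sum_m\frac{q^{\frac12mAm}}{(q)_{m^J}}\qbin{m-Am}{m}_S\chi^S_{-|m|},
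\end{equation*}
summed over those $m\in\C_I$ with $m_{a,i}=0$ whenever $a\in J$ and $i>t_a\ell$.
\end{theorem}

\begin{proof}
Translation by $\tau\in Q^\vee$ lifts to a linear automorphism $T_\tau$ of $L(0)$. It acts on characters by
\begin{equation*}
e^\mu\mapsto q^{(\tau,\mu)+\ell\|\tau\|^2/2}e^{\mu+\ell\tau},
\end{equation*}
and it conjugates $\g_\alpha y^j$ into $\g_\alpha y^{j-(\tau,\alpha)}$.

Let $\tau$ run over the positive multiples of a fixed element of $Q^\vee$ with $(\tau,\alpha_a)=0$ for $a\in S$ and $(\tau,\alpha_a)>0$ for $a\in J$. The extremal vector $T_\tau v$ is killed by the positive Cartan modes, and by $\g_\alpha[y]$ when $(\tau,\alpha)\ge0$. So the Demazure module $V_\tau=U(\g[y])T_\tau v$ equals $U(\mathfrak u[y])T_\tau v$. It follows that the spaces $T_\tau^{-1}V_\tau$ increase to $F_\ell$.

By Fourier and Littelmann~\cite{FL}, $V_\tau$ is the fusion product of Kirillov--Reshetikhin modules with $(\tau,\alpha_a)$ factors of highest weight $t_a\ell\omega_a$. Its source is $A\hat\tau$. By \cite{AK,DFK08}, the graded character of such a fusion product is the right side of \eqref{fin} for the full diagram $I$, where the cyclic vector has degree zero and $y$ counts as $q^{-1}$. Hence $\ch V_\tau=q^{\ell\|\tau\|^2/2}E_IR_I(A\hat\tau)$. Using \eqref{tau} we obtain
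\begin{equation*}
\ch T_\tau^{-1}V_\tau=\prod_{\alpha\in\Phi_I^+}(q^{1+(\tau,\alpha)}e^{-\alpha})_\infty
\sum_{m\in\C_I}\frac{q^{\frac12mAm+\delta(m)}e^{-|m|}}{(q)_m},
\end{equation*}
where $\delta(m)=\sum_a\sum_{i>t_a\ell}(\tau,\alpha_a)(i-t_a\ell)m_{a,i}$.

In the limit the product becomes $E_S$, and only the arrays named in the theorem survive. Applying Lemma~\ref{finite} with $\gamma=-Am^J$ completes the proof.
\end{proof}

\subsection{Partitions with difference conditions}
Take $\g=\mathfrak{sl}_r$ and $J=\{1\}$, and put $x_j=e^{-\alpha_1-\cdots-\alpha_j}$ for $1\le j<r$. The array $m^J$ lists the multiplicities of a partition $\mu$ with $\mu_1\le\ell$. In the notation of~\cite{Mac}, $\frac12m^JAm^J=2n(\mu)+|\mu|$.

By Kirillov and Reshetikhin~\cite{KR}, the sum over the other colours is $q^{-n(\mu)}\sum_\lambda K_{\lambda\mu}(q)s_\lambda(x)$, with $K_{\lambda\mu}$ the Kostka polynomial. In terms of Hall--Littlewood functions, Theorem~\ref{FS} becomes
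\begin{equation*}
\ch F_\ell=\sum_{\mu_1\le\ell}q^{n(\mu)}P_\mu(qx,q^2x,\dots;q).
\end{equation*}
This special case is closely related to the formulas for unrestricted paths in~\cite{HKKOTY}.

Primc's basis~\cite{Primc} of $F_\ell$ is indexed by the partitions $\pi$ with $\pi_i-\pi_{i+\ell}\ge r$, where a part $(r-1)(k-1)+j$ has weight $q^kx_j$. Substituting $q\to q^{r-1}$ and $x_j\to zq^{j-r+1}$ gives
\begin{equation*}
\sum_{\pi_i-\pi_{i+\ell}\ge r}z^{l(\pi)}q^{|\pi|}
=\sum_{\mu_1\le\ell}z^{|\mu|}q^{(r-1)n(\mu)}P_\mu(q,q^2,q^3,\dots;q^{r-1})
\end{equation*}
for all $r\ge2$ and $\ell\ge1$. For $r=2$ the right side is the Andrews--Gordon multisum.

\end{document}
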